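# The large $N$ $O(N)$ model on $S^1\times S^2$: exact resummation at high and low temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the critical $O(N)$ model at large $N$ on $S^1\times S^2$ and determine how its high and low temperature expansions are related to the exact free energy. The high temperature series is Borel summable in every non-real direction. Its principal value Borel sum is not the free energy: it is too large by a two-instanton term, which we compute. We obtain every coefficient of the low temperature series in closed form. This series converges for $\beta/r>3.564\ldots$ and diverges just below that value. Finally, we prove that the ratio of the interacting to the Gaussian free energy attains its global minimum at a single temperature, and that the minimum lies between $0.76009$ and $0.76014$. This corrects the Borel–Padé estimate $0.760753$.

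## 1 Introduction

The critical $O(N)$ model at large $N$ is one of the few interacting conformal field theories in three dimensions whose thermodynamics can be computed. On $S^1\times R^2$ its free energy is $4/5$ of the Gaussian value [1]. The gap equation on $S^1\times S^2$ was studied in [2], and the high temperature expansion was developed by David and Kumar [3].

In [4] the same authors computed the first orders of the low temperature expansion. They compared it numerically with a principal value Borel–Padé sum of the high temperature series, and estimated that the ratio of interacting to Gaussian free energies has a minimum $0.760753$ at $\beta/r=1.55649$. They had no formula for the general term of either series, and their evidence that both describe the same saddle was numerical. Later work has added angular velocity and obtained the first few orders of the corresponding expansions [5–7]. To our knowledge, the summation of the two series has remained open.

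We use several known ideas. At fixed mass, the heat kernel on $S^2$ equals its principal value Borel sum [8]. The ambiguities of such sums come from worldline instantons [8–11]. In non-linear problems, the mean of two lateral Borel sums generally differs from Écalle's median sum at two-instanton order [12, 13]. Here the non-linearity is supplied by the gap equation.

### Summary of the results

We set the radius $r=1$ and refer to $F=\frac1N\log Z$ as the free energy. Its Gaussian value is $F_0$, and $m$ is the thermal mass. All statements concern the leading large $N$ saddle with a uniform auxiliary field, as in [3, 4]. This saddle is unique and analytic for all $\beta>0$.

**High temperature.** Let $\mu_0=2\log\frac{1+\sqrt5}{2}$ and $A=2\pi\mu_0$. The series $F\sim\sum_{k\ge-2}c_k\beta^k$ contains only even powers, and

$$c_k=\frac{k!}{\pi^2A^k}\Big[1+\frac{1-\pi^2/6}{k}+\frac{\pi^4}{72\,k(k-1)}+O(k^{-3})\Big].\tag{1.1}$$

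It is Borel summable in every non-real direction. The principal value sum $F_{\rm PV}$, defined as the mean of the two lateral sums, obeys

$$F_{\rm PV}-F=\frac{2\pi^2\mu_0}{\sqrt5\,\beta^2}\,e^{-4\pi\mu_0/\beta}\,\big(1+O(\beta)\big).\tag{1.2}$$

For small $\beta$, the exact $F$ is recovered from either lateral sum by a convergent instanton expansion.

**Low temperature.** With $q=e^{-\beta/2}$, the expansion is

$$F=F_0+\sum_{M\ge2}P_M(\beta)\,q^M,\tag{1.3}$$

where the polynomials $P_M$ are given by (3.6). Define $\beta_c$ by

$$\frac{\beta_c}{4}=1-\sum_{l\ge1}\Big[\frac{l+\frac12}{\sqrt{l(l+1)}}\tanh\frac{\beta_c\sqrt{l(l+1)}}{2}-1\Big],\qquad \beta_c=3.564\ldots\tag{1.4}$$

The series (1.3) converges geometrically to $F$ for every $\beta>\beta_c$. It diverges for all $\beta$ in an interval immediately below $\beta_c$. In particular, the condition $\beta>2\log(32/\pi^2)\approx2.35$ used in [4] does not ensure convergence.

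**The ratio.** The ratio $R=F/F_0$ satisfies $0.76<R<1$ at all temperatures. It decreases strictly from $4/5$ to its global minimum, which is attained at a single point, and

$$1.60<\beta_{\min}<1.65,\qquad 0.76009<R(\beta_{\min})<0.76014.\tag{1.5}$$

It then increases strictly at least up to $\beta=\sqrt5$, stays above $0.761$ afterwards, and tends to $1$.

The paper is organized as follows. Section 2 sets up the gap equation and an exact integral representation. Section 3 treats the two expansions, Section 4 the ratio, and Section 5 contains our discussion. Appendices A and B prove two inequalities, and Appendix C lists the values used in Section 4.

## 2 The model on $S^1\times S^2$

### 2.1 The gap equation

Let $s=m^2$, let $\nu$ run over $\frac12,\frac32,\dots$, and put

$$\omega_\nu=\sqrt{\nu^2+s},\quad u_\nu=\omega_\nu-\nu,\quad f(x)=-\log(1-e^{-x}),\quad n(x)=\frac1{e^x-1}.$$

The free energy is the stationary value in $s$ of the free energy of one massive scalar,

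$$W(\beta,s)=\frac\beta2\sum_\nu u_\nu^2+\sum_\nu2\nu f(\beta\omega_\nu).\tag{2.1}$$

The first term is the regulated zero-point sum $-\beta\sum\nu\omega_\nu$ of [4]. The two differ by $\beta\sum(\nu^2+s/2)$, which vanishes in zeta function regularization. The Gaussian theory has $F_0=W(\beta,0)$.

Subscripts on $W$ denote derivatives. We have

$$W_s=\frac\beta2(a-b),\qquad a=\sum_\nu\Big(1-\frac\nu{\omega_\nu}\Big),\qquad b=\sum_\nu\frac{2\nu}{\omega_\nu}\,n(\beta\omega_\nu).\tag{2.2}$$

On $s>-\frac14$ the function $a$ increases without bound and $a(0)=0$. The function $b$ is positive and decreases in both $s$ and $\beta$. Hence $W_{ss}>0$, and the gap equation $a=b$ has exactly one root $s_*$. This root is positive, analytic in $\beta$ and decreasing, and

$$F(\beta)=\min_sW(\beta,s)<F_0(\beta).\tag{2.3}$$

We will also need that $F$ is convex. Write $\bar n=n(1+n)$, evaluated at $\beta\omega_\nu$. At the saddle,

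$$W_{\beta\beta}=2\sum\nu\omega_\nu^2\bar n,\qquad W_{\beta s}=\beta\sum\nu\bar n,\qquad W_{ss}\ge\frac{\beta^2}2\sum\frac{\nu\bar n}{\omega_\nu^2}.$$

The Cauchy–Schwarz inequality then gives $F''=W_{\beta\beta}-W_{\beta s}^2/W_{ss}\ge0$.

### 2.2 An integral representation

Let $y=\mu^2=\beta^2s$, and define

$$L(y)=\log\Big(2\sinh\frac{\sqrt y}2\Big)=\frac12\log y+\sum_{j\ge1}\log\Big(1+\frac y{4\pi^2j^2}\Big),\tag{2.4}$$

$$g(y)=\frac{\mu^3}3+2\mu\,{\rm Li}_2(e^{-\mu})+2\,{\rm Li}_3(e^{-\mu}).$$

The function $L$ is holomorphic off $(-\infty,0]$, and $g'=L$. At $y_0=\mu_0^2$ we have $L=0$ and $L'=\sqrt5/(4\mu_0)$. Also $g(0)=2\zeta(3)$ and $g(y_0)=\frac85\zeta(3)$ [1].

For $s>0$ the summand of (2.1) is

$$G(\nu)=-2\nu L(y+\beta^2\nu^2)+\beta(\nu^2+s/2).$$

It is holomorphic and $O(\nu^{-2})$ in $|\arg\nu|\le\pi/4$. The Abel–Plana formula for half-integers reads

$$\sum_\nu G(\nu)=\int_0^\infty G\,d\nu-\sum_\pm\int_0^{\infty e^{\pm i\pi/4}}\frac{G\,d\nu}{1+e^{\mp2\pi i\nu}}.$$

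The first integral is $g(y)/\beta^2$. In the other two we put $\nu=\pm it$, and the polynomial part of $G$ cancels between them. Therefore, at every temperature,

$$W=\frac{W_++W_-}2,\qquad W_\pm=\frac{g(y)}{\beta^2}-4\int_0^{\infty e^{\pm i\pi/4}}\frac{t\,L(y-\beta^2t^2)}{e^{2\pi t}+1}\,dt.\tag{2.5}$$

Expanding the integrand in $\beta^2$ at fixed $y$ gives the high temperature series of [3].

Let $p_j=2\pi j/\beta$ and $s_j=s+p_j^2$ for $j\in\mathbb Z$. Rotate the contours onto the real axis. By (2.4), each $j$ contributes $\mp i\pi/2$ to $L$ when $t>\sqrt{s_j}$. Thus

$$W_\pm=W\pm iV,\qquad V=2\pi\sum_{j\in\mathbb Z}\int_{\sqrt{s_j}}^\infty\frac{t\,dt}{e^{2\pi t}+1},\qquad V_s=-\sum_{j\in\mathbb Z}\frac\pi{e^{2\pi\sqrt{s_j}}+1}.\tag{2.6}$$

At high temperature $V=(m+\frac1{2\pi})e^{-2\pi m}$, up to exponentially smaller terms. This is the weight of a worldline wrapping a great circle.

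## 3 The two expansions

### 3.1 High temperature expansion

We use two standard theorems [14].

- *Ramis–Sibuya.* Suppose bounded holomorphic functions on sectors covering a punctured disc differ by $O(e^{-c/|\beta|})$ on the overlaps. Then they share an asymptotic series, whose $k$-th remainder is at most $C^{k+1}k!\,|\beta|^k$ on closed subsectors.
- *Watson.* A function with such an expansion in a sector of opening greater than $\pi$ is the Borel sum of its series in the bisecting direction.

**Borel summability.** With $p=\beta t$, equation (2.5) becomes

$$\beta^2W_+=g(y)-4\int_0^{\infty e^{i\theta}}\frac{p\,L(y-p^2)}{e^{2\pi p/\beta}+1}\,dp.$$

Fix a small $\epsilon>0$. If $y$ lies in a small enough disc about $y_0$, then $y-p^2$ avoids the cut for $\epsilon/2\le\theta\le\pi-\epsilon/2$. Rotating the ray therefore continues $\beta^2W_+$ to the sector

$$S_+:\quad-\frac\pi2+\epsilon<\arg\beta<\frac{3\pi}2-\epsilon,$$

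where it equals $g(y)+O(\beta^2)$ uniformly. Similarly, $W_-(\beta,y)=W_+(-\beta,y)$ is holomorphic in $S_-=-S_+$.

Since $y_0$ is a non-degenerate critical point of $g$, each of $W_\pm$ has a unique critical point in the disc when $|\beta|$ is small. Call the critical values $F_\pm(\beta)$. The functions $\beta^2F_\pm$ are bounded and holomorphic, and $F_-(\beta)=F_+(-\beta)$.

By analytic continuation, $W_+-W_-=2iV$ holds for $|\arg\beta|<\pi/2-\epsilon$. It is $O(e^{-c/|\beta|})$ there, and hence so is $F_+-F_-$. The other overlap follows from $\beta\to-\beta$.

The Ramis–Sibuya theorem now gives a common expansion for $F_\pm$, which is even in $\beta$. It is also the expansion of $F$, because $W-W_\pm$ is exponentially small for $\beta>0$. Since $\epsilon$ is arbitrary, Watson's theorem shows that the series is Borel summable in every non-real direction, with lateral sums $F_\pm$.

**The instanton expansion.** For small $\beta>0$, let $F(\beta;\sigma)$ be the critical value of $W+\sigma V$ near $s_*$. Then

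$$F=F(\beta;0),\qquad F_\pm=F(\beta;\pm i).$$

Put $y_*=\beta^2s_*$ and $m=\sqrt{s_*}$. On the disc $|y-y_*|\le\beta$ we have $|\beta^2V|\le C\beta e^{-2\pi m}$. On the circle $|y-y_*|=\beta/2$ it follows that $|\partial_y(\beta^2V)|\le Ce^{-2\pi m}$, whereas $|\partial_y(\beta^2W)|\ge c\beta$.

By Rouché's theorem, $F(\beta;\sigma)$ is holomorphic for $|\sigma|<c'\beta e^{2\pi m}$. It differs there from $F$ by a bounded amount. Its $k$-th Taylor coefficient is therefore at most $C(Ce^{-2\pi m}/\beta)^k$ for $k\ge1$, and

$$F(\beta;\sigma)=F+\sigma V-\sigma^2\frac{V_s^2}{2W_{ss}}+\cdots,\tag{3.1}$$

with all quantities evaluated at $s_*$. Averaging over $\sigma=\pm i$ gives

$$F_{\rm PV}=F+\frac{V_s^2}{2W_{ss}}+O\big(\beta^{-4}e^{-8\pi m}\big).\tag{3.2}$$

From (2.5), $y_*=y_0+\beta^2/12+O(\beta^4)$ and $W_{ss}=\beta^2L'(y_0)+O(\beta^4)$. Inserting these and (2.6) into (3.2) proves (1.2).

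Conversely, for small $\beta$ the Taylor series about $\sigma=i$ converges at $\sigma=0$. It reads

$$F=F_+-iV+\frac{V_s^2}{2\,\partial_s^2W_+}+\cdots,\tag{3.3}$$

now evaluated at the critical point of $W_+$. Thus taking the principal value does not commute with solving the gap equation. Taking it first, as in (2.5), is exact.

**Large orders.** Apply Cauchy's formula to $\beta^2F_\pm$ on the upper and lower halves of a small disc of radius $\delta$, and add the results. The arcs contribute a function holomorphic at the origin. The diameter contributes the Cauchy integral of the discontinuity. For even $k$ this gives

$$c_k=\frac2\pi\int_0^\delta{\rm Im}F_+(\beta)\,\beta^{-k-1}d\beta+O(\delta^{-k}).$$

The expansion of $y_*$ gives $2\pi m=A/\beta+\pi^2\beta/(6A)+O(\beta^3)$. By (3.1),

$${\rm Im}F_+=\frac{A\,e^{-A/\beta}}{2\pi\beta}\Big[1+\Big(1-\frac{\pi^2}6\Big)\frac\beta A+\frac{\pi^4}{72}\frac{\beta^2}{A^2}+O(\beta^3)\Big].\tag{3.4}$$

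Integrating term by term proves (1.1). As a check, the three terms of (1.1) give $c_{32}\approx2.5595\times10^9$. The value computed in [4] is $2.55876\times10^9$.

### 3.2 Low temperature expansion

Replace each Boltzmann factor $e^{-\beta\omega_\nu}$ in (2.1) by

$$\xi_\nu=z^{2\nu}e^{-\beta\omega_\nu}=(zq)^{2\nu}e^{-\beta u_\nu}.$$

Let $F(z)$ be the resulting critical value at fixed $\beta$, on the branch with $s=0$ at $z=0$. The low temperature expansion is the Taylor series of $F(z)$ evaluated at $z=1$.

**The coefficients.** We now have $b=\sum_{M\ge1}b_M(s)(zq)^M$, with

$$b_M(s)=\sum_{d\mid M,\ d\ {\rm odd}}\frac d{\omega_{d/2}}\,e^{-\beta(M/d)u_{d/2}}.\tag{3.5}$$

The only zero of $a$ in ${\rm Re}\,s>-\frac14$ is a simple zero at the origin. Indeed, $a/s=\sum1/[\omega_\nu(\omega_\nu+\nu)]$ has positive real part there.

For small $z$ we have $|b|<|a|$ on the circle $|s|=\frac18$. We use Lagrange inversion in contour form, followed by an integration by parts:

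$$F(z)-W|_{s=0}=\frac1{2\pi i}\oint W\,d\log\Big(1-\frac ba\Big)=-\frac\beta{4\pi i}\oint(a-b)\log\Big(1-\frac ba\Big)ds.$$

Since $(1-x)\log(1-x)=-x+\sum_{k\ge2}x^k/[k(k-1)]$, we obtain

$$P_M(\beta)=-\frac\beta2\sum_{k=2}^M\frac1{k(k-1)}\ \mathop{\rm Res}_{s=0}\ \frac1{a^{k-1}}\sum_{\substack{M_1+\dots+M_k=M\\M_i\ge1}}b_{M_1}\cdots b_{M_k}.\tag{3.6}$$

Using $a=\frac{\pi^2}4s-\frac{\pi^4}{16}s^2+\cdots$, the first two cases are

$$P_2=-\frac{4\beta}{\pi^2},\qquad P_3=\frac{32\beta^2}{\pi^4}+\frac{8(24-5\pi^2)\beta}{3\pi^4}.$$

The term $k=M$ shows that $P_M$ has degree $M-1$, with leading term $\frac{M^{M-2}}{M!}(-8\beta/\pi^2)^{M-1}$. These expressions agree with the orders displayed in [4].

**Convergence for $\beta>\beta_c$.** Write $\omega=\omega_{1/2}$ and $\ell_\nu=\sqrt{\nu^2-1/4}$, so that $\omega_\nu^2=\omega^2+\ell_\nu^2$. The half-plane ${\rm Re}\,s\ge-\frac14$ becomes the sector $\Sigma:\ |\arg\omega|\le\pi/4$. Separating the lowest mode, the gap equation is

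$$H\equiv2\omega h=\frac{1+ze^{-\beta\omega}}{1-ze^{-\beta\omega}},\qquad h(\omega,z)=1+\sum_{\nu\ge3/2}\Big[1-\frac\nu{\omega_\nu}\frac{1+\xi_\nu}{1-\xi_\nu}\Big].\tag{3.7}$$

When $|H|<1$, this is equivalent to

$$-z=e^w,\qquad w=\beta\omega-2\,{\rm artanh}\,H.\tag{3.8}$$

Let $h_0=h(0,-1)$ and $\Delta=\beta-4h_0$. The function $\Delta$ increases with $\beta$, and its zero is the $\beta_c$ of (1.4). For $\Delta>0$ and $|z|\le1$, we exclude roots from the three parts of the boundary of $\Sigma$.

1. There are no roots on the rays $\arg\omega=\pm\pi/4$. This is proved in Appendix A, and it also holds for $\Delta=0$.
2. There are no roots at large $|\omega|$. In $\Sigma$ we have $|\omega_\nu|^4\ge\ell_\nu^4+|\omega|^4$, so $\sum(1-\nu/|\omega_\nu|)\to\infty$. The thermal part of $h$ is bounded, so ${\rm Re}\,h\to\infty$. The right side of (3.7) tends to $1$.
3. There are no roots at small $|\omega|>0$. There (3.8) gives $w=O(\omega)$, and then $w=\Delta\omega+O(\omega^2)$. This forces ${\rm Re}\,w>0$, contrary to $|z|\le1$.

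By the argument principle, the truncated sector contains the same number of roots for all $|z|\le1$ as for $z=0$, namely one. By compactness this remains true in a slightly larger disc. Hence $F(z)$ is holomorphic in a disc of radius greater than $1$. At $z=1$ the root is $s_*$, so (1.3) converges geometrically to $F$.

When $\Delta=0$, the same argument gives a unique simple root for each $|z|<1$, since a small root requires $z$ to be near $-1$.

**Divergence below $\beta_c$.** Near $\omega=w=0$ we have $h=h_0+h_1\omega^2+h_2w+\cdots$. Here $h_1>0$ by (A.3), and

$$h_2=\sum_{\nu\ge3/2}\frac{4\nu^2}{\ell_\nu}\frac{e^{-\beta\ell_\nu}}{(1+e^{-\beta\ell_\nu})^2}>0.$$

With $\gamma=4h_1+\frac{16}3h_0^3$, equation (3.8) becomes

$$w=\Delta\omega-\gamma\omega^3-4h_2\omega w+O\big(|\omega|^5+|\omega|^3|w|+|\omega||w|^2\big).\tag{3.9}$$

It defines a holomorphic function $w(\omega)$. For $\Delta\le0$, this function is negative on a fixed small interval $0<\omega\le\omega_1$.

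At $\beta=\beta_c$, uniqueness shows that $\omega_1$ is the root reached from $z=0$ along the negative real axis. Simple roots persist under small changes of $\beta$, so this remains true for $\beta$ slightly below $\beta_c$.

For such $\beta$, write $\Delta=-3\gamma\tau^2$ and $\omega=\tau v$. Uniformly for bounded $v$,

$$w=-\gamma\tau^3\big[(3v+v^3)(1-4h_2\tau v)+O(\tau^2)\big].$$

This function has a critical point $v_+=i+O(\tau)$, at which

$${\rm Re}\,w=-8\gamma h_2\tau^4+O(\tau^5)<0.\tag{3.10}$$

On the segment $v=i+t(1-i)$, $0\le t\le1$, we have ${\rm Re}(3v+v^3)=6t^2-2t^3\ge4t^2$. On the segment from $v_+$ to $1$, the increment of the bracket differs from this by $O(\tau t^2)$, because both start at critical points. Therefore ${\rm Re}\,w<0$ along the whole path that runs from $\omega_1$ down to $\tau$ and then to $\tau v_+$.

Suppose that $F(z)$ were holomorphic in $|z|<1$. By analytic continuation along this path,

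$$\frac{dF}{dw}\Big|_{w(\omega)}=\partial_wW=\sum_\nu\frac{4\nu^2\xi_\nu}{1-\xi_\nu}.$$

At $\omega=\tau v_+$ the $\omega$-derivative of the left side vanishes, since $w'(\omega)=0$. The derivative of the right side tends to $\beta_c/4$ as $\tau\to0$; only the lowest mode contributes in this limit. This is a contradiction. The radius of convergence is therefore less than $1$, and (1.3) diverges.

The threshold has a simple meaning. The point $z=-1$ describes antiperiodic scalars, and $\Delta=0$ is the condition that their gap equation be solved by $\omega_{1/2}=0$.

## 4 High to low temperature: the ratio of free energies

By (2.3), $R<1$. By (2.5), $R\to g(y_0)/g(0)=4/5$ as $\beta\to0$. As $\beta\to\infty$, the gap equation gives $s_*=O(q)$. Convexity in $s$ then gives $F_0-F\le\frac\beta2b(0)s_*=O(\beta q^2)$, so $R\to1$.

### 4.1 The range $\beta\le\sqrt5$

Let $X=\beta^2$, $\mathcal G=XF$, $\mathcal G_0=XF_0$ and $\Phi=\mathcal G-0.76\,\mathcal G_0$. In this subsection primes denote $X$-derivatives. Appendix B proves that

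$$\Phi''>0,\qquad\mathcal G_0''<0\qquad(0<X\le5).\tag{4.1}$$

With $E=-\partial_\beta F$ and $E_0=-\partial_\beta F_0$, we have

$$\Phi'=F-0.76F_0-\tfrac\beta2(E-0.76E_0).$$

At $X_1=1.60^2$ and $X_2=1.65^2$, the values in Appendix C give

$$\Phi(X_1)>3.29\times10^{-4},\qquad-4.7\times10^{-4}<\Phi'(X_1)<0<\Phi'(X_2).$$

By convexity, the minimum of $\Phi$ lies between $X_1$ and $X_2$, and $\Phi$ lies above its tangent at $X_1$. Hence $\Phi>2.5\times10^{-4}$ on $(0,5]$, and $R>0.76$ there.

At any critical point of $R$ in this range,

$$\mathcal G_0R''=\Phi''-(R-0.76)\,\mathcal G_0''>0.$$

Every critical point is thus a strict local minimum, so there is at most one. The sign of $R'$ is that of $E_0/F_0-E/F$. This quantity is $-7.5\times10^{-4}$ at $\beta=1.60$ and $2.0\times10^{-3}$ at $\beta=1.65$. So there is exactly one critical point, and it lies between these values.

On this interval $\mathcal G_0\le X_2F_0(1.6)<2.75$. Therefore

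$$0.76009<0.76+\frac{2.5\times10^{-4}}{2.75}<R(\beta_{\min})\le R(1.6)<0.76014.$$

To complete the proof of (1.5), it remains to show that $R>0.761$ for $\beta\ge\sqrt5$.

### 4.2 The range $\beta\ge\sqrt5$

**For $\sqrt5\le\beta\le2.9$** we use that the convex function $F$ lies above its tangents. A tangent minus $0.761F_0$ is concave, so it suffices to check endpoints. Appendix C gives:

| tangent at | endpoint | tangent exceeds | $F_0$ is below |
|---|---|---|---|
| $2.35$ | $\sqrt5$ | $0.3997$ | $0.5246$ |
| $2.35$ | $2.5$ | $0.3208$ | $0.4199$ |
| $2.70$ | $2.5$ | $0.3200$ | $0.4199$ |
| $2.70$ | $2.9$ | $0.2396$ | $0.3102$ |

All four ratios exceed $0.761$.

**For $\beta\ge2.9$** we compare $F$ and $F_0$ mode by mode. Put $v=\beta u_{1/2}$. Since $u_\nu\ge u_{1/2}/(2\nu)$, the zero-point term in (2.1) is at least $\pi^2v^2/(16\beta)$. We group it with the lowest mode and consider

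$$\frac{\pi^2v^2}{16\,\beta f(\beta/2)}+\frac{f(\beta/2+v)}{f(\beta/2)}.\tag{4.2}$$

At fixed $v\ge0$ this increases with $\beta$, because $\beta f(\beta/2)$ decreases for $\beta\ge2$ and $f$ is log-convex.

At $\beta=2.9$, the function (4.2) has second derivative greater than $1$ in $v$. At $v=0.425$ its value is $0.7665$ and its slope is less than $0.002$ in modulus. Hence (4.2) exceeds $0.766$ throughout.

For the higher modes we first bound $v$. At $v=0.6$ we have $\beta\omega_{1/2}\,a\ge0.6$, while

$$\beta\omega_{1/2}\,b\le\beta\,n(\beta/2+0.6)+(\beta+1.2)\sum_{\nu\ge3/2}n(\beta\nu)<0.49.$$

The last bound holds at $\beta=2.9$, and the middle expression decreases with $\beta$. So the saddle has $v<0.6$. For $\nu\ge\frac32$ this gives $\beta u_\nu\le v(1+v/\beta)/3<0.242$. Using $e^{-x}\le f(x)\le n(x)$, we find

$$\frac{f(\beta\omega_\nu)}{f(\beta\nu)}\ge e^{-0.242}(1-e^{-4.35})>0.77.$$

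Summing over modes gives $R>0.766$, which completes the proof.

## 5 Discussions

Both expansions are now tied to the same unique saddle, with no numerical extrapolation. The low temperature series converges to its free energy for $\beta>\beta_c$. The high temperature series recovers it once the instanton terms (3.3) are included.

The minimum quoted in [4] exceeds the true one by about $6\times10^{-4}$. At $\beta=1.6$, the two-instanton term in (3.2), divided by $F_0$, is $7\times10^{-4}$. This suggests that the discrepancy comes from the principal value prescription rather than from the finite Padé order. We offer this only as an interpretation, because (3.2) is proved for small $\beta$. The bounds (1.5) do not depend on it.

Two points remain open. We have proved divergence of (1.3) on an interval below $\beta_c$, but not for all $\beta<\beta_c$. For $\beta>\sqrt5$ we have bounded $R$ from below, but have not proved that it is monotonic. It would also be interesting to find the analogue of $\beta_c$ for the rotating saddles of [5, 7].

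## A No roots on the boundary rays

Let $\beta\ge3.5$, $|z|\le1$ and $\omega\in\Sigma$. Sums over $\nu$ in this appendix start at $\frac32$. Then ${\rm Re}\,\omega_\nu\ge\ell_\nu$. Write

$$h=1+\sum\Big(1-\frac\nu{\omega_\nu}\Big)-B,\qquad B=\sum\frac{2\nu}{\omega_\nu}\frac{\xi_\nu}{1-\xi_\nu}.$$

With $n=n(3.5\,\ell_\nu)$, we need four numerical sums:

$$\sum\Big(\frac\nu{\ell_\nu}-1\Big)=0.12285\ldots,\qquad\sum\frac\nu{\ell_\nu^3}<1.04,$$

$$|B|\le\sum\frac{2\nu}{\ell_\nu}n<0.0156,\qquad|\partial_zB|\le\sum\frac{4\nu^2}{\ell_\nu}n(1+n)<0.048.\tag{A.1}$$

It follows that ${\rm Re}\,h>0.861$ and $3.508<\beta_0<3.572$, where $\beta_0\equiv4h_0$. In particular $\beta_c>3.5$.

Now let $\Delta=\beta-\beta_0\ge0$, and suppose that $\omega=(1+i)t$ solves (3.7) for some $t>0$. The other ray follows by complex conjugation. Since $|z|=e^{\beta t}|1-H|/|1+H|\le1$, we must have

$$\tanh\beta t\le\frac{2\,{\rm Re}\,H}{1+|H|^2}.\tag{A.2}$$

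**Case $\beta t\ge0.91$.** Here ${\rm Im}(1-\nu/\omega_\nu)>0$, so ${\rm Im}\,h>-0.0156$ and $-0.019<\arg h<\pi/2$. The right side of (A.2) is then at most $\cos(\pi/4-0.019)<0.7205$. But $\tanh0.91>0.721$, a contradiction.

**Case $\beta t<0.91$.** Here $t<0.26$. Write $h=h_0+\eta_1+\eta_2$, with $\eta_1=h(\omega,-1)-h_0$. The partial fraction expansion of $\tanh$ gives

$$\eta_1=\sum_i\frac{\alpha_i\,\omega^2}{d_i(d_i+\omega^2)},\qquad\alpha_i>0,\quad d_i\ge2,\qquad h_1=\sum_i\frac{\alpha_i}{d_i^2}\le\sum\frac\nu{2\ell_\nu^3}.\tag{A.3}$$

The last bound follows by differentiating $\tanh(\beta\sqrt x/2)/\sqrt x$ at $x=\ell_\nu^2$.

Each term of $\eta_1$ has argument in $(\pi/4,\pi/2)$. Thus ${\rm Re}(\omega\eta_1)\le0$ and $|\eta_1|\le1.04t^2$. Also $|\eta_2|<0.0312$. Hence $0.861<|h|<1$, and

$$5.9t^2\le|H|^2,\qquad|H|\le2.83t<0.736.$$

We may therefore use (3.8). Since ${\rm Re}\,w\le0$, we have $|1+z|\le|w|$, and so $|\eta_2|\le0.048|w|$. Next,

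$$2\,|{\rm artanh}\,H-H|\le\frac{2|H|^3}{3(1-|H|^2)}\le33t^3.$$

Equation (3.8) now gives

$$|w|\le\sqrt2\,t\,\big(\Delta+4.16t^2+0.192|w|\big)+33t^3,$$

and therefore $|w|\le1.53\Delta t+42t^3$. Consequently

$$2\,{\rm Re}\,H\le t\big(\beta_0+4\sqrt2\,|\eta_2|\big)\le t\big(\beta_0+0.42\Delta t+11.5t^3\big).$$

Insert this into (A.2), together with $\tanh x\ge x/(1+x^2/3)$. We obtain

$$\beta(1+5.9t^2)\le\big(\beta_0+0.42\Delta t+11.5t^3\big)\big(1+\beta^2t^2/3\big).$$

Both $\beta^2t^2/3<0.277$ and $\beta^2t^2/3\le4.26t^2+0.607\Delta t$ hold. The right side is thus at most

$$\beta_0(1+4.26t^2)+2.71\Delta t+14.7t^3.$$

For $0<t<0.26$ this is less than $\beta_0(1+5.9t^2)+\Delta$, which is at most the left side. This contradiction completes the proof.

## B Proof of (4.1)

**The second derivatives.** Inserting the product (2.4) into (2.5) gives

$$XW=g(y)-\frac X{12}L(y)+X\sum_{j\in\mathbb Z}D(s_j),\qquad D(s)=-2\,{\rm Re}\int_0^{\infty e^{i\pi/4}}\frac{t\log(1-t^2/s)}{e^{2\pi t}+1}\,dt,\tag{B.1}$$

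where $s_j=(y+4\pi^2j^2)/X$. Let $Q(s)=\sum_\nu\nu/(\nu^2+s)^2$. The Abel–Plana formula shows that

$$\chi(s)\equiv s^2Q-\frac s2=s^2D''+\frac1{24}=2\,{\rm Re}\int_0^{\infty e^{i\pi/4}}\frac{t\,(1-t^2/s)^{-2}}{e^{2\pi t}+1}\,dt.$$

On the ray, $x=t^2/s$ is imaginary, so $|(1-x)^{-2}-1-2x|\le3|x|^2$. Also $|e^{2\pi t}+1|\ge e^{\sqrt2\pi|t|}-1$. It follows that

$$\Big|\chi(s)-\frac1{24}-\frac7{480s}\Big|\le\frac6{s^2}\int_0^\infty\frac{\rho^5\,d\rho}{e^{\sqrt2\pi\rho}-1}=\frac2{21s^2}.\tag{B.2}$$

Since $W_y=0$ at the saddle, $\mathcal G''$ is the Hessian of (B.1) in the variables $(X,y)$, taken in the direction $(1,y_*')$. Using $L'=\sum_j1/(2Xs_j)$ and $L''=-\sum_j1/(2X^2s_j^2)$, we find

$$X\mathcal G''=\sum_j\Big[\frac{y_*'^2}{2s_j}+\chi(s_j)\Big(1-\frac{y_*'}{s_j}\Big)^2-\frac1{24}\Big]\ge\sum_j\Big[\kappa(s_j)-\frac1{24}\Big].\tag{B.3}$$

In the last step each term has been minimized over $y_*'$, which gives

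$$\kappa(s)=\frac{\chi}{1+2\chi/s}=\frac s2-\frac1{4Q(s)}.$$

For the Gaussian theory, the limit $y\to0$ of (B.1) gives

$$X\mathcal G_0''=-\frac1{24}+\sum_{j\ne0}\Big[\chi(p_j^2)-\frac1{24}\Big].\tag{B.4}$$

We have $\sum_{j\ne0}p_j^{-2}=X/12$ and $\sum_{j\ne0}p_j^{-4}=X^2/720$. With (B.2), these show that $X\mathcal G_0''<-0.03$ for $X\le5$.

**The range of the saddle.** At $\beta=\sqrt5$ and $s=\frac14$ we have $a<0.405$, while the first two terms of $b$ already exceed $0.42$. Hence $s_*>\frac14$ for $X\le5$.

On the ray, $|L'(y-Xt^2)|\le L'(y)$. Equation (2.5) then gives $W_s\ge L(y)-XL'(y)/3$. At $y=4$ this exceeds $0.85-0.28>0$, so $y_*<4$.

**The term $j=0$.** Put $x=s+\frac14$. For $\nu=l+\frac12$,

$$\frac\nu{(\nu^2+s)^2}\ge\frac\nu{(\nu^2+s)^2+x}=\frac12\Big[\frac1{l^2+x}-\frac1{(l+1)^2+x}\Big].$$

Using this for $l\ge1$ gives $Q\ge\frac1{2x^2}+\frac1{2(1+x)}$. Therefore

$$\kappa\ge\frac x{2(x^2+x+1)}-\frac18\ge\frac1{56}\qquad\Big(\frac14\le s\le\frac74\Big).$$

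For $s\ge\frac74$, (B.2) gives $\chi\ge0.0189$, and so $\kappa>0.018>\frac1{56}$.

**The terms $j\ne0$.** Here $s_j\ge4\pi^2/5$. The lower bound $\chi_-$ on $\chi$ given by (B.2) then lies in $(\frac1{24},0.0423)$. Hence

$$\kappa(s_j)-\frac1{24}\ge\chi_--\frac{2\chi_-^2}{s_j}-\frac1{24}\ge\frac{0.011}{s_j}-\frac2{21s_j^2}.$$

Since $y_*<4$, we have $p_j^2\le s_j\le(1+\pi^{-2})p_j^2$. Combining (B.2)–(B.4), we conclude that for $X\le5$

$$X\Phi''\ge\frac1{56}-\frac{0.24}{24}-0.0011\,\frac X{12}-1.76\cdot\frac2{21}\cdot\frac{X^2}{720}>0.0015.$$

## C Values of the free energy

The entries below are direct evaluations of (2.1) and its derivatives, and can be checked by hand. The thermal terms decrease geometrically, and twelve modes suffice. In the zero-point sums, the modes $\nu\ge\frac92$ are summed by the alternating binomial series in $s/\nu^2$, using

$$\zeta(2,\tfrac92)=0.2487251,\qquad\zeta(4,\tfrac92)=0.0050537,\qquad\zeta(6,\tfrac92)=0.0001815.$$

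We evaluate at a trial value $s$ close to the root. Then

$$F=W-\frac{W_s^2}{2W_{ss}},\qquad E=-W_\beta+\frac{W_{\beta s}W_s}{W_{ss}},$$

with corrections smaller than the precision shown. All entries are accurate to one unit in the last place.

| $\beta$ | $1.60$ | $1.65$ | $2.35$ | $2.70$ |
|---|---|---|---|---|
| trial $s$ | $0.455$ | $0.432$ | $0.24$ | $0.19$ |
| $W$ | $0.767102$ | $0.722646$ | $0.3658$ | $0.2800$ |
| $W_s$ | $-0.000112$ | $-0.000584$ | $-0.0021$ | $-0.0010$ |
| $-W_\beta$ | $0.931010$ | $0.849267$ | $0.2992$ | $0.2009$ |
| $W_{ss}$ | $1.423$ | $1.503$ | $2.66$ | $3.25$ |
| $W_{\beta s}$ | $0.674$ | $0.653$ | $0.46$ | $0.39$ |
| $F$ | $0.767102$ | $0.722646$ | $0.3658$ | $0.2800$ |
| $E$ | $0.930957$ | $0.849013$ | $0.2989$ | $0.2008$ |
| $F_0$ | $1.009173$ | $0.950656$ | | |
| $E_0$ | $1.223976$ | $1.118816$ | | |
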